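\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SH}{\mathcal{SH}_\psi\chi_\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Elementary Proof of the Classification of Edges\\ by Compactly Supported Shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kutyniok and Petersen classified the boundary points of a piecewise smooth domain $\Omega\subset\R^d$, $d=2,3$,
by the decay of the shearlet transform of $\chi_\Omega$ with a compactly supported generator. We give a short,
self-contained proof of their classification in both dimensions. It uses Fubini's theorem, Taylor's formula and
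integration by parts, and needs neither wavefront sets, nor reproducing formulas, nor results on band-limited shearlets.
At regular points it yields a faster rate in non-normal directions. Two lower bounds at corner points in the
original 2D statement are false. We disprove them and replace them by exact limits.
\end{abstract}

\noindent{\bf Keywords.} Shearlets, Compact support, Edge classification, Corner points, Vanishing moments.

\section{Introduction}

A standard model for an object in a 2D or 3D image is the characteristic function of a domain $\Omega$ with piecewise
smooth boundary. To recover the shape of the object, one has to locate $\partial\Omega$, find its normals, and tell
its smooth parts from its corners and creases. The continuous shearlet transform does all of this through the rate at
which it tends to zero at fine scales.

For compactly supported generators, these rates are the subject of the two main theorems of Kutyniok and Petersen,
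\cite[Theorem 3.11]{KP} in 2D and \cite[Theorem 4.8]{KP} in 3D. In this paper we derive them directly from the
definition of the transform. Statement numbers, as well as our corrections, refer to the arXiv version of \cite{KP}.

\subsection{Related Work}

Kutyniok and Labate \cite{KL} proved that a band-limited shearlet resolves the wavefront set, and Grohs \cite{Grohs}
treated general generators. The classification of edges by band-limited shearlets is due to Guo, Labate and Lim
\cite{GLL,GL2D} in 2D and to Guo and Labate \cite{GL3D} in 3D. Grohs and Kereta \cite{GK} studied planar edges and corners
in the framework of parabolic molecules.

The proofs in \cite{KP} are of two kinds. In normal directions and at non-smooth points, the domain is rescaled, cut
into pieces in special position, and compared with model sets. At regular points and in non-normal directions, the
argument passes from the band-limited classification to the wavefront set, and from there back to the given generator.
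In 3D this requires a reproducing formula, three localization lemmata and an inverse theorem for the wavefront set.

Estimates for non-aligned edges in the spatial domain appear in the work of Kutyniok and Lim \cite{KLim} on sparse
approximation. Closest to our treatment of this case is that of Lessig, Petersen and Sch\"afer
\cite[Theorem 3.1]{LPS}. For smooth planar domains and tensor product generators, they flatten the boundary and apply
the vanishing moments to a Taylor expansion. Fink \cite{Fink} extended their transform to detect geometric
information of higher order.

\subsection{Our Contribution}

The support of a shearlet is covered by short segments parallel to the $x_1$-axis, and on each of them the shearlet
has integral zero. We \emph{integrate along these segments first}. A segment which misses the boundary contributes
nothing, and one which crosses it once contributes a value of the primitive of the generator. A face which is not aligned with the
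shearlet meets only a fraction $O(\sqrt a)$ of the segments at scale $a$. This gives the estimates in normal directions
and along creases, in both dimensions at once and without cutting the domain.

For non-normal directions at regular points, we \emph{integrate by parts along the boundary}. Each step exchanges a
derivative of size $a^{-1}$ for one of size $a^{-1/2}$. This replaces the whole passage through the wavefront set. It
applies to generators of Sobolev regularity with no product structure, and it improves the rate in \cite{KP}.

Finally, \emph{one Taylor expansion} covers both types of planar corners. It shows that \cite[Theorem 3.11]{KP}
cannot be proved exactly as printed, since the lower bounds in its items (ii)(2) and (ii)(3) are false. We compute the
true limits and characterize when they are non-zero. The conclusion that the two types of corners have different
decay rates remains valid, with exponents $5/4$ and $9/4$. All other assertions of the two theorems are proved, with the
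conventions and misprints settled in Subsection \ref{sec:comparison} and Remark \ref{rem:3D}.

Several ingredients are borrowed. Rescaling to the osculating paraboloid, cancellation in $x_1$, expanding the generator
at a corner, and a volume bound at vertices all occur in \cite{KP}. Lemma \ref{lem:segments}(b) is a one-dimensional
counterpart of the use of the divergence theorem in \cite{GLL,GL2D,GL3D}. Iterated primitives of the generator are used in
\cite{Grohs,Fink}, and differentiating along tangent vector fields is the basic idea in the theory of conormal distributions
\cite[Section 18.2]{Hoermander}. No result from these works is used in our proofs.

\subsection{Outline}

Section \ref{sec:shearlets} introduces the transform, the image model and a family of suitable generators.
Section \ref{sec:decay} contains the estimates common to both dimensions. The classification theorems follow in
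Section \ref{sec:2D} for 2D and in Section \ref{sec:3D} for 3D. Two lemmata, which only translate the notation
of \cite{KP} into ours, are proved in Section \ref{sec:proofs}.

\section{Shearlets}\label{sec:shearlets}

\subsection{Construction in 2D and 3D}

Let $d\in\{2,3\}$. We write points of $\R\times\R^{d-1}$ as $x=(x_1,x_*)$ or as $(t,y)$.

\begin{definition}
A bounded, compactly supported, measurable function $\psi:\R^d\to\R$ has \emph{$M$ vanishing moments} if
\begin{equation}\label{eq:moments}
\int_\R t^j\psi(t,y)\,dt=0\quad\text{for almost all }y\in\R^{d-1}
\end{equation}
and $j=0,\dots,M-1$. We call $\psi$ a \emph{shearlet} if it has at least one vanishing moment.
\end{definition}

After a change on a null set, \eqref{eq:moments} holds for all $y$. Complex-valued generators only require
replacing $\psi$ by $\overline\psi$ in the formulas below. In \cite{KP}, vanishing moments are defined by the
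integrability of $|\hat\psi(\xi)|^2|\xi_1|^{-2M}$, and admissibility is the case $M=d/2$ of the hypothesis in the next
lemma. Hence our definition includes the generators considered there.

\begin{lemma}\label{lem:moments}
Let $\psi$ be bounded and compactly supported, and let $\int_{\xi_1>0}|\hat\psi(\xi)|^2\xi_1^{-2M}d\xi<\infty$ for
some real $M>0$. Then \eqref{eq:moments} holds for all integers $0\le j\le M-\frac12$.
\end{lemma}

From now on, $\psi$ is a shearlet supported in $Q=[-R,R]\times B$, where $B=\{y\in\R^{d-1}:|y|\le R\}$. Its primitive
\[
\Psi(t,y):=\int_{-\infty}^t\psi(u,y)\,du
\]
vanishes outside $Q$ and is Lipschitz in $t$ with constant $\|\psi\|_\infty$.

For $a\in(0,1]$, $s\in\R^{d-1}$ and $p\in\R^d$, put $A_a(t,y)=(at,\sqrt a\,y)$, $S_s(t,y)=(t+s\cdot y,y)$, and
\[
\psi_{a,s,p}(x)=a^{-\frac{d+1}4}\psi\big(A_a^{-1}S_s^{-1}(x-p)\big),\qquad
\mathcal{SH}_\psi f(a,s,p)=\langle f,\psi_{a,s,p}\rangle .
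\]
The function $\psi_{a,s,p}$ is concentrated near the hyperplane through $p$ with normal $(1,-s)$. Accordingly, $s$
\emph{corresponds to} a unit vector $n$ if $n$ is parallel to $(1,-s)$, that is, if $n_*+n_1s=0$. The other cones and
pyramids of a cone-adapted system are obtained by permuting coordinates.

\subsection{The Image Model}\label{sec:model}

As in \cite{KP}, let $\Omega\subset\R^d$ be bounded with piecewise smooth boundary. We spell out the properties that we use.
A point of $\partial\Omega$ is \emph{regular} if, near it, $\partial\Omega$ is a $C^\infty$ hypersurface with $\Omega$ on
one side. The remaining boundary points form a compact set $\Sigma$. In 2D it consists of finitely many \emph{corner
points}. In 3D it consists of finitely many \emph{separating curves}, which contain finitely many \emph{vertices}
(the 3D corner points of \cite{KP}).

By a \emph{junction point} we mean a corner point in 2D, or a point of $\Sigma$ other than a vertex in 3D. Near a
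junction point $p$, the set $\partial\Omega$ is the union of two \emph{faces}. These are $C^2$ hypersurfaces with
boundary, and they meet exactly in their common boundary, which is the part of $\Sigma$ near $p$. Each face has an outer
normal at $p$. In 3D the two normals are not collinear. In 2D the corner is of the \emph{first type} if they are not
collinear, and of the \emph{second type} if they are collinear and the two one-sided curvatures have different absolute
values. At a regular point $p$, the only face is a small piece of $\partial\Omega$ around $p$.

Suppose that $\tilde s$ corresponds to the outer normal at $p$ of a face $F$. After shrinking $F$, the first component of
its outer normal has a constant sign $\varepsilon\in\{\pm1\}$, and $F$ is a graph,
\begin{equation}\label{eq:graph}
F=\{p+(\tilde s\cdot z+g(z),\,z):z\in D\},\qquad g(z)=q(z)+o(|z|^2),
\end{equation}
with a quadratic form $q$ on $\R^{d-1}$. If $p$ is regular, $D$ is a neighborhood of $0$. If $p$ is a junction point,
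then near $0$ the set $D$ is a half-line or one side of a $C^2$ curve through $0$, and we denote its tangent half-line
or half-plane at $0$ by $H$. We set
\begin{equation}\label{eq:model}
\tilde S:=\{(t,y):t\le q(y)\},\qquad\text{so that}\qquad\int_{\tilde S}\psi\,dx=\int_B\Psi(q(y),y)\,dy .
\end{equation}
The next lemma shows that, within the support of $\psi$, this is the set $\tilde S$ of \cite{KP}.

\begin{lemma}\label{lem:param}
Let $\alpha$ be a regular $C^2$ parametrization of $F$ with $\alpha(t_0)=p$. Let $J$ be the Jacobian matrix of
$\alpha_*$ and $\mathcal H$ the Hessian of $(S_{\tilde s}^{-1}\alpha)_1$ at $t_0$. Then
$q(y)=\frac12(J^{-1}y)^T\mathcal H\,(J^{-1}y)$. If $d=2$ and $\alpha$ is parametrized by arc length, then
\begin{equation}\label{eq:q2D}
q(y)=\tfrac12(1+\tilde s^2)\big(\alpha_1''(t_0)-\tilde s\,\alpha_2''(t_0)\big)\,y^2 .
\end{equation}
\end{lemma}

\subsection{Construction of Detector Shearlets}\label{sec:detector}

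Besides \eqref{eq:model}, the limits we obtain in 2D involve the numbers
\begin{equation}\label{eq:mu}
\mu_{jl}:=\int_0^\infty t^j\,\partial_2^l\psi(t,0)\,dt .
\end{equation}
The following example shows that the relevant constants can be non-zero simultaneously. Given $T>0$ and $M\ge4$, choose
$\eta\in C_c^\infty(\R)$ with $\eta(t)=e^t$ on $[-T,T]$. Let $\phi\in C_c^\infty(\R^{d-1})$ be non-negative and
supported in the unit ball, with $\phi(0)=1$. Then $\psi=\eta^{(M)}\otimes\phi$ has $M$ vanishing moments, and
$\Psi(t,y)=e^t\phi(y)$ for $|t|\le T$. Therefore
\begin{equation}\label{eq:lower}
\int_{\tilde S}\psi\,dx\ge e^{-T}\int\phi\,dy>0\qquad\text{whenever }|q|\le T\text{ on the unit ball}.
\end{equation}
Integration by parts gives $\int_0^\infty t^j\eta^{(M)}(t)\,dt=(-1)^{j+1}j!$ for $j<M$. In 2D we thus have
$\mu_{10}=1$ and $\mu_{20}=-2$.

\section{Decay Estimates in 2D and 3D}\label{sec:decay}

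\subsection{Integration along Segments}

Given $(a,s,p)$ and $y\in B$, consider the segment
\[
\ell_y(t):=p+S_sA_a(t,y)=p+(at+\sqrt a\,s\cdot y,\ \sqrt a\,y),\qquad |t|\le R .
\]
A change of variables and Fubini's theorem give $\SH(a,s,p)=a^{\frac{d+1}4}I(a,s,p)$, where
\begin{equation}\label{eq:I}
I(a,s,p):=\int_BI_y\,dy,\qquad I_y:=\int_{-R}^R\chi_\Omega(\ell_y(t))\,\psi(t,y)\,dt .
\end{equation}
We have $|I|\le\|\psi\|_1$ and $|I_y|\le2R\|\psi\|_\infty$. Moreover,
\begin{equation}\label{eq:local}
|\ell_y(t)-p|\le(2+|s|)R\sqrt a ,
\end{equation}
so for small $a$ only the faces at $p$ matter.

\begin{lemma}\label{lem:segments}
\begin{enumerate}
\item[(a)] If $\ell_y$ misses $\partial\Omega$, then $I_y=0$.
\item[(b)] Let $F$ be a face of the form \eqref{eq:graph}. If $\ell_y$ meets $\partial\Omega$ at most in regular points
of $F$, then $I_y=0$ for $\sqrt a\,y\notin D$, while for $\sqrt a\,y\in D$
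\[
I_y=\varepsilon\,\Psi(\tau_a(y),y),\qquad \tau_a(y):=\frac{g(\sqrt a\,y)}a+\frac{(\tilde s-s)\cdot y}{\sqrt a}.
\]
\item[(c)] Let $F$ be a face at $p$, and suppose that $\tilde s$ does not correspond to its normal $n$ at $p$. Then, for
$|s-\tilde s|\le a$, the set of $y\in B$ for which $\ell_y$ meets $F$ has measure $O(\sqrt a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The function $\chi_\Omega\circ\ell_y$ is constant, and $\psi(\cdot,y)$ has integral zero.

(b). The segment meets $F$ exactly when $\sqrt a\,y\in D$ and $|\tau_a(y)|\le R$. If it does not, the claim follows from
(a), because $\Psi$ vanishes outside $Q$. If it does, it crosses $\partial\Omega$ transversally at $t=\tau_a(y)$ and
nowhere else. Then $\chi_\Omega\circ\ell_y$ is almost everywhere equal to $\chi_{\{t<\tau_a(y)\}}$ if $\varepsilon=1$, and to
$1-\chi_{\{t<\tau_a(y)\}}$ if $\varepsilon=-1$. Integrating against $\psi(\cdot,y)$ gives the formula.

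(c). By assumption, $v:=n_*+n_1\tilde s\neq0$. Uniformly on $Q$, we have
$\langle\ell_y(t)-p,n\rangle=\sqrt a\,v\cdot y+O(a)$. Since $F$ is $C^2$, every $x\in F$ satisfies
$\langle x-p,n\rangle=O(|x-p|^2)$. By \eqref{eq:local}, $\ell_y(t)\in F$ therefore implies $v\cdot y=O(\sqrt a)$. This
confines $y$ to a slab of width $O(\sqrt a)$.
\end{proof}

\subsection{Regular Points}

We begin with the normal direction, for which we obtain an explicit constant.

\begin{proposition}\label{prop:aligned}
Let $p$ be regular and let $\tilde s$ correspond to the normal at $p$. Choose $r,K>0$ such that, in the ball $B_r(p)$,
the set $\Omega$ is one side of the graph \eqref{eq:graph} over $D=\{|z|<r\}$, and $|g(z)-q(z)|\le K|z|^3$ on $D$. Then
\[
\Big|I(a,s,p)-\varepsilon\int_{\tilde S}\psi\,dx\Big|\le C\sqrt a\qquad\text{for all }a\in(0,1]\text{ and }|s-\tilde s|\le a,
\]
where $C=\max\big\{|B|\,\|\psi\|_\infty(KR^3+R),\ 2\|\psi\|_1(3+|\tilde s|)R/r\big\}$. Given $\delta,\Xi>0$, one
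constant serves for all $p$ with $\operatorname{dist}(p,\Sigma)\ge\delta$ and $|\tilde s|\le\Xi$.
\end{proposition}

\begin{proof}
If $(3+|\tilde s|)R\sqrt a\ge r$, the trivial bound $2\|\psi\|_1$ suffices. Otherwise all segments lie in $B_r(p)$ by
\eqref{eq:local}, and Lemma \ref{lem:segments}(b) gives $I=\varepsilon\int_B\Psi(\tau_a(y),y)\,dy$. Since
$|\tau_a(y)-q(y)|\le(KR^3+R)\sqrt a$ on $B$, the estimate follows from \eqref{eq:model} and the Lipschitz bound for $\Psi$.

The boundary points with $\operatorname{dist}(p,\Sigma)\ge\delta$ and $|n_*|\le\Xi|n_1|$ form a compact set. Cover it by
finitely many open boxes, in each of which $\Omega$ is one side of the graph of a function of $x_*$ with bounded third
derivatives. A Lebesgue number of this cover is a common $r$, and Taylor's formula gives a common $K$.
\end{proof}

In all other directions, the decay is governed by the smoothness and the moments of $\psi$.

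\begin{proposition}\label{prop:transversal}
Let $\psi\in H^N(\R^d)$ have $N\in\N$ vanishing moments. If $p$ is regular and $s$ does not correspond to the normal $n$
at $p$, then $I(a,s,p)=O(a^{N/2})$.
\end{proposition}

\begin{proof}
Put $E=S_s^{-1}(\Omega-p)$. The normal of $\partial E$ at $0$ is parallel to $(n_1,n_*+n_1s)$, so one of its last $d-1$
components is non-zero, say the last. Near $0$, either $E$ or its complement therefore agrees almost everywhere with
$G=\{x:x_d<h(x_1,\dots,x_{d-1})\}$ for some $h\in C_c^\infty(\R^{d-1})$. Since $\int\psi\,dx=0$, we have for small $a$
\begin{equation}\label{eq:IG}
I(a,s,p)=\pm a^{-\frac{d+1}2}\int_G\psi(A_a^{-1}x)\,dx .
\end{equation}

Every $u\in C_c^\infty(\R^d)$ satisfies $\int_G(\partial_1u+\partial_1h\,\partial_du)\,dx=0$. Indeed, the substitution
$x_d\mapsto x_d+h$ turns $G$ into $\{x_d<0\}$ and the integrand into the $x_1$-derivative of
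$u(x_1,\dots,x_{d-1},x_d+h)$. Applying this to $cu$, with $c$ smooth and independent of $x_d$, we get
\[
\int_Gc\,\partial_1u\,dx=-\int_G\big((\partial_1c)\,u+(c\,\partial_1h)\,\partial_du\big)\,dx .
\]
The new coefficients are again independent of $x_d$. Starting from $c=1$ and repeating the step $N$ times, we arrive at
\begin{equation}\label{eq:exchange}
\int_G\partial_1^Nu\,dx=\sum_{j=0}^N\int_Gc_j\,\partial_d^ju\,dx ,
\end{equation}
where the $c_j$ are polynomials in the derivatives of $h$, and hence bounded. By mollification, \eqref{eq:exchange}
holds for all compactly supported $u\in H^N(\R^d)$.

Let $\theta(t,y)=\frac1{(N-1)!}\int_0^\infty w^{N-1}\psi(t-w,y)\,dw$, so that $\partial_1^N\theta=\psi$. By
\eqref{eq:moments}, $\theta$ is supported in $Q$, and differentiation under the integral shows that
$\theta\in H^N(\R^d)$. We insert $u=a^N\theta\circ A_a^{-1}$ into \eqref{eq:exchange}. Together with \eqref{eq:IG}, this yields
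\[
|I(a,s,p)|\le\sum_{j=0}^N a^{N-\frac j2}\,\|c_j\|_\infty\|\partial_d^j\theta\|_1=O(a^{N/2}).\qedhere
\]
\end{proof}

\subsection{Junction Points}

\begin{proposition}\label{prop:junction}
Let $p$ be a junction point, let $\tilde s\in\R^{d-1}$, and let $|s(a)-\tilde s|\le a$.
\begin{enumerate}
\item[(a)] If $\tilde s$ corresponds to neither normal at $p$, then $I(a,s(a),p)=O(\sqrt a)$.
\item[(b)] If $\tilde s$ corresponds to the normal of exactly one face, then, with $\varepsilon$, $\tilde S$ and $H$
taken from that face,
\[
\lim_{a\to0}I(a,s(a),p)=\varepsilon\int_{\tilde S\cap(\R\times H)}\psi\,dx .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:segments}(c), the segments which meet a face whose normal does not correspond to $\tilde s$
contribute $O(\sqrt a)$ to \eqref{eq:I}. In case (a), all other segments contribute zero. In case (b), Lemma
\ref{lem:segments}(b) applies to them. Since $\Psi$ is bounded, we obtain
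\[
I(a,s(a),p)=\varepsilon\int_{B\cap a^{-1/2}D}\Psi(\tau_a(y),y)\,dy+O(\sqrt a).
\]
As $a\to0$, the characteristic function of $a^{-1/2}D$ tends to $\chi_H$ off $\partial H$, and $\tau_a\to q$ in the
interior of $H$. By dominated convergence, the integral tends to $\int_{B\cap H}\Psi(q(y),y)\,dy$, which is the claim.
\end{proof}

\section{Detection and Classification in 2D}\label{sec:2D}

\subsection{Corner Points}

Let $d=2$, let $p$ be a corner point, and suppose that $s$ corresponds to neither normal at $p$. Then neither of the
two boundary arcs of $E=S_s^{-1}(\Omega-p)$ has a vertical tangent at $0$. For $i=1,2$, they are thus graphs
$x_2=g_i(x_1)$ over one-sided neighborhoods of $0$ in $\{\sigma_ix_1\ge0\}$, where $\sigma_i\in\{\pm1\}$ and
\[
g_i(x_1)=m_ix_1+\tfrac12k_ix_1^2+o(x_1^2).
\]
At a corner of the first type, $m_1\ne m_2$. At a corner of the second type, $m_1=m_2$ and $k_1\neq k_2$, because the
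one-sided curvatures of $\partial\Omega$ have absolute values $|k_i|\big((1+sm_i)^2+m_i^2\big)^{-3/2}$.

\begin{proposition}\label{prop:corner}
Let $\psi\in C^2(\R^2)$ have four vanishing moments. In the situation above, with $\mu_{jl}$ from \eqref{eq:mu} and a
sign independent of $a$,
\begin{align*}
\pm I(a,s,p)={}&(m_1-m_2)\mu_{10}\,a^{\frac12}+\tfrac12(m_1^2-m_2^2)\mu_{21}\,a\\
&+\Big(\tfrac12(k_1-k_2)\mu_{20}+\tfrac16(m_1^3-m_2^3)\mu_{32}\Big)a^{\frac32}+o(a^{\frac32}).
\end{align*}
\end{proposition}

\begin{proof}
Recall that $I=\int_{A_a^{-1}E}\psi\,dx$, and that passing to the complement of $E$ changes only the sign. We claim that,
for small $a$ and with oriented integrals,
\[
\pm I=J_1-J_2,\qquad J_i:=\int_0^{\sigma_iR}\int_0^{g_i(at)/\sqrt a}\psi(t,y)\,dy\,dt .
\]
If $\sigma_1=\sigma_2$, then near $0$ either $E$ or its complement is the region between the two graphs, which meet
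only at $0$, and the claim is Fubini's theorem. If $\sigma_1\ne\sigma_2$, it is the region below the two graphs, and
the claim follows on subtracting $\int_{\{y<0\}}\psi\,dx=0$.

The upper limit of the inner integral is $z=m_it\,a^{1/2}+\frac12k_it^2a^{3/2}+o(a^{3/2})$. By Taylor's formula, the
inner integral equals
\[
\psi(t,0)\,z+\tfrac12\partial_2\psi(t,0)\,z^2+\tfrac16\partial_2^2\psi(t,0)\,z^3+o(a^{\frac32}),
\]
where both remainders are uniform in $t$. Differentiating \eqref{eq:moments} in $y$ shows that
$\int_0^{\sigma R}t^j\partial_2^l\psi(t,0)\,dt=\mu_{jl}$ for both signs $\sigma$, provided $j\le3$ and $l\le2$. Hence
\[
J_i=m_i\mu_{10}\,a^{\frac12}+\tfrac12m_i^2\mu_{21}\,a
+\big(\tfrac12k_i\mu_{20}+\tfrac16m_i^3\mu_{32}\big)a^{\frac32}+o(a^{\frac32}).\qedhere
\]
\end{proof}

\subsection{Classification of Edges}

We now collect the planar results. The items are numbered as in \cite[Theorem 3.11]{KP}.

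\begin{theorem}\label{thm:2D}
Let $\Omega\subset\R^2$ be as in Subsection \ref{sec:model}, let $L\in\N$, and let $\psi\in H^L(\R^2)\cap C^2(\R^2)$ be
a shearlet with $M\ge4$ vanishing moments.
\begin{enumerate}
\item[(i)] Let $p\in\partial\Omega$ be regular.
\begin{enumerate}
\item[(1)] If $s$ does not correspond to the normal at $p$, then
$\SH(a,s,p)=O\big(a^{\frac34+\frac12\min(M,L)}\big)$. In particular, it is
$O\big(a^{(1-\beta)M}+a^{(\beta-\frac12)L}\big)$ for every $\beta\in(\frac12,1)$.
\item[(2)] For $\delta,\Xi>0$ there is a constant $C$, independent of $p$, with the following property. If
$\operatorname{dist}(p,\Sigma)\ge\delta$ and $\tilde s\in[-\Xi,\Xi]$ corresponds to the normal at $p$, then
\[
\Big|\SH(a,s,p)-\varepsilon\,a^{\frac34}\int_{\tilde S}\psi\,dx\Big|\le Ca^{\frac54}
\qquad\text{for all }a\in(0,1],\ |s-\tilde s|\le a.
\]
\end{enumerate}
\item[(ii)] Let $p$ be a corner point.
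\begin{enumerate}
\item[(1)] If $p$ is of the first type, $\tilde s$ corresponds to one of the normals, and $|s(a)-\tilde s|\le a$, then
\[
\lim_{a\to0}a^{-\frac34}\SH(a,s(a),p)=\varepsilon\int_{\tilde S\cap(\R\times H)}\psi\,dx,
\qquad\text{where }H=[0,\infty)\text{ or }H=(-\infty,0].
\]
\item[(2)] If $p$ is of the first type and $s$ corresponds to neither normal, then $\SH(a,s,p)=O(a^{\frac54})$ and
\[
\lim_{a\to0}a^{-\frac54}|\SH(a,s,p)|=|m_1-m_2|\,|\mu_{10}| .
\]
The limit is positive if and only if $\mu_{10}\ne0$.
\item[(3)] If $p$ is of the second type and $s$ corresponds to neither normal, then $\SH(a,s,p)=O(a^{\frac94})$, hence
also $O(a^{\frac74})$, and
\[
\lim_{a\to0}a^{-\frac94}|\SH(a,s,p)|=\tfrac12|k_1-k_2|\,|\mu_{20}| .
\]
The limit is positive if and only if $\mu_{20}\ne0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\SH=a^{3/4}I$. Item (i)(1) is Proposition \ref{prop:transversal} with $N=\min(M,L)$. Its second form follows
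since $1-\beta$ and $\beta-\frac12$ are both less than $\frac12$. Item (i)(2) is Proposition \ref{prop:aligned}, and
(ii)(1) is Proposition \ref{prop:junction}(b). Items (ii)(2) and (ii)(3) are Proposition \ref{prop:corner} for
$m_1\neq m_2$ and for $m_1=m_2$, respectively.
\end{proof}

For the generators of Subsection \ref{sec:detector}, both corner limits are positive. By \eqref{eq:lower} and (i)(2), these
generators also give a uniform lower bound of order $a^{3/4}$ in normal directions, for all scales below a common threshold, as
long as $|q|\le T$ on the unit ball.

\subsection{Comparison with the Original Statement}\label{sec:comparison}

In \cite[Theorem 3.11]{KP} it is assumed that $(1-\beta)M\ge\frac74$ and $(\beta-\frac12)L\ge\frac74$ for some
$\beta\in(\frac12,1)$. This forces $M,L>\frac72$. Thus $\psi$ has four vanishing moments by Lemma \ref{lem:moments} and
is $C^2$ by the Sobolev embedding, so Theorem \ref{thm:2D} applies. Non-integer values of $M$ and $L$ are covered as well,
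since rounding down costs less than $\frac12$ in the exponent of (i)(1), and the summand $\frac34$ absorbs this loss.

\begin{remark}[The two false lower bounds]
Let $\psi=\psi^1\otimes\phi^1$. Item (ii)(2) of \cite[Theorem 3.11]{KP} asserts that
$\lim a^{-5/4}|\SH|>0$ under hypotheses which include $\phi^1(0)=0$. But then $\mu_{10}=0$, so the limit is zero. This can
be checked directly at the tip of the triangle $\Omega=\{x_1<x_2<2x_1,\ x_1<1\}$, where for small $a$
\[
\SH(a,0,0)=a^{\frac34}\int_0^R\psi^1(t)\int_{\sqrt a\,t}^{2\sqrt a\,t}\phi^1(y)\,dy\,dt=O(a^{\frac74}).
\]
The correct condition is $\phi^1(0)\int_0^\infty t\,\psi^1(t)\,dt\ne0$.

Item (ii)(3) asserts that $\lim a^{-7/4}|\SH|>0$ at corners of the second type. By Proposition \ref{prop:corner}, this
limit is zero whenever the two arcs have a common tangent line. The correct exponent $\frac94$ is the one found in
\cite{GL2D} for band-limited shearlets.

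The hypotheses of both assertions can be met, so neither is vacuously true. For instance, take $M=L=7$,
$\psi^1=\eta^{(7)}$ with $\eta$ from Subsection \ref{sec:detector}, and $\phi^1\in C_c^\infty(\R)$ equal to $y+y^2$ near $0$.
\end{remark}

\begin{remark}[Conventions]\label{rem:conventions}
The formulas in \cite{KP} are written for the orientation $\varepsilon=1$. The normal is parametrized there as a multiple
of $(1,s)$, but the computations use $(1,-s)$, as we do. The factor $a^{3/4}$ in item (ii)(1) is a misprint for $a^{-3/4}$.
Corners of the second type are defined there with $\kappa'$ in place of the curvature $\kappa$; we follow the proof of
\cite[Proposition 3.10]{KP}, which uses a jump of $\kappa$. Our upper bound holds under either reading. Finally,
\cite{KP} evaluates \eqref{eq:q2D} at $s$ instead of $\tilde s$. This changes $q$ on $B$, and hence the integral
\eqref{eq:model}, by a uniform $O(a)$, so the two versions of (i)(2) are equivalent.
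\end{remark}

\begin{remark}[Uniformity]\label{rem:uniform}
The constant in Proposition \ref{prop:aligned} depends on $\Omega$ only through $r$ and $K$. Suppose, as in \cite{KP}, that
the arc-length parametrization satisfies $|\alpha'''|\le\rho$. Then
$|\alpha''|^2=-\langle\alpha',\alpha'''\rangle\le\rho$. Hence $|\alpha_2'|\ge\frac12(1+\Xi^2)^{-1/2}$ on an arc around $p$
whose length depends only on $\rho,\delta,\Xi$, and there the third derivative of $\alpha_1\circ\alpha_2^{-1}$ is bounded in
terms of $\rho$ and $\Xi$. So $C$ depends only on $\psi,\rho,\delta,\Xi$ and a lower bound for the distance from $p$ to the
boundary outside this arc.

The last two quantities are not listed in \cite[Proposition 3.7]{KP}, but neither can be dropped. Suppose that $q=0$ along a
sequence of examples in which $I(a,\tilde s,p)\to0$ for each fixed $a$. A common constant would give
$|\int_{\{x_1\le0\}}\psi\,dx|\le C\sqrt a$ for all $a$, which fails for the generators of Subsection \ref{sec:detector}.
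One such sequence is given by the rectangles $(-\frac1j,0)\times(-1,1)$ with $p=0$. Another is given by a fixed smooth
boundary with points of zero curvature at which $|\tilde s|\to\infty$, such as one containing a piece of
$x_2=e^{-1/x_1^2}\sin(1/x_1)$ around the origin. Indeed, $I=O(1/|s|)$ for fixed $a$ because $\Omega$ is bounded. A bound on
the shears is in any case part of the cone-adapted systems of \cite{KP}.
\end{remark}

\section{Detection and Classification in 3D}\label{sec:3D}

In 3D, only the vertices remain to be treated. The items are numbered as in \cite[Theorem 4.8]{KP}.

\begin{theorem}\label{thm:3D}
Let $\Omega\subset\R^3$ be as in Subsection \ref{sec:model}, and let $\psi$ be a shearlet.
\begin{enumerate}
\item[(i)] For $\delta,\Xi>0$ there is a constant $C$ with the following property. If $p\in\partial\Omega$,
$\operatorname{dist}(p,\Sigma)\ge\delta$, and $s$ with $|s|\le\Xi$ corresponds to the normal at $p$, then
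\[
\Big|\SH(a,s,p)-\varepsilon\,a\int_{\tilde S}\psi\,dx\Big|\le Ca^{\frac32}\qquad\text{for all }a\in(0,1].
\]
\item[(ii)] Let $p=\gamma(t_0)$ be a point of a separating curve $\gamma$ other than a vertex. If $s$ corresponds to one of
the normals at $p$, then
\[
\lim_{a\to0}a^{-1}\SH(a,s,p)=\varepsilon\int_{\tilde S\cap(\R\times H)}\psi\,dx,
\]
where $H$ is one of the two half-planes bounded by the line $\gamma_3'(t_0)x_2=\gamma_2'(t_0)x_3$.
\item[(iii)] If $p$ is as in (ii) and $s$ corresponds to neither normal, then $\SH(a,s,p)=O(a^{\frac32})$.
\item[(iv)] Let $p$ be a vertex and let $s$ correspond to a unit vector $n$. If there is $\lambda>0$ such that
$\langle x-p,n\rangle\le-\lambda|x-p|$ for all $x\in\Omega$ near $p$, then $\SH(a,s,p)=O(a^2)$.
\item[(v)] If $p\notin\partial\Omega$, then $\SH(a,s,p)=0$ for all sufficiently small $a$.
\item[(vi)] Let $L\in\N$ and let $\psi\in H^L(\R^3)$ have $M$ vanishing moments. If $p$ is regular and $s$ does not correspond to the
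normal at $p$, then $\SH(a,s,p)=O\big(a^{1+\frac12\min(M,L)}\big)$. In particular, it is
$O\big(a^{(1-\beta)M}+a^{(\beta-\frac12)L}\big)$ for every $\beta\in(\frac12,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\SH=aI$. Item (i) is Proposition \ref{prop:aligned}. Items (ii) and (iii) are Proposition \ref{prop:junction},
since near $0$ the set $D$ is bounded by the curve $\gamma_*-p_*$. Item (v) follows from \eqref{eq:local} and Lemma
\ref{lem:segments}(a), and (vi) is Proposition \ref{prop:transversal} with $N=\min(M,L)$.

For (iv), note that $|\langle\ell_y(t)-p,n\rangle|=a|tn_1|\le Ra$. If $a$ is small and $\ell_y(t)\in\Omega$, it follows that
\[
\lambda\sqrt a\,|y|\le\lambda|\ell_y(t)-p|\le Ra .
\]
Thus $I_y$ vanishes outside the disc $|y|\le R\sqrt a/\lambda$, and $I=O(a)$.
\end{proof}

\begin{remark}\label{rem:3D}
The comments of Subsection \ref{sec:comparison} on orientation, on the range of shears and on non-integer $M$ and $L$ apply
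here too. In \cite[Theorem 4.8(iv)]{KP}, the cone condition is printed for $p=0$ and with an inconsistent sign of $\lambda$.
Its further assumption that $p-tn\in\Omega$ for small $t>0$ is not needed. In \cite[Theorem 4.8(vi)]{KP}, the condition that
$s$ does not correspond to the normal is missing from the statement. It is used in the proof there, and it is necessary
by (i).
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:moments}}

The function $\hat\psi$ is smooth, and $\int_0^1|\hat\psi(\xi_1,\xi_*)|^2\xi_1^{-2M}d\xi_1<\infty$ for almost every
$\xi_*$. Fix such a $\xi_*$. If the first non-vanishing derivative of $\hat\psi(\cdot,\xi_*)$ at $0$ had order
$j\le M-\frac12$, the integrand would be comparable to $\xi_1^{2j-2M}\ge\xi_1^{-1}$ near $0$, which is impossible. Hence
$\partial_1^j\hat\psi(0,\cdot)=0$ for all $j\le M-\frac12$. Up to a non-zero factor, this function is the Fourier
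transform of $y\mapsto\int t^j\psi(t,y)\,dt$. \qed

\subsection{Proof of Lemma \ref{lem:param}}

Since $F$ is a graph over the last $d-1$ coordinates, $J$ is invertible. By \eqref{eq:graph},
$(S_{\tilde s}^{-1}(\alpha-p))_1=g(\alpha_*-p_*)$. As $\nabla g(0)=0$, the chain rule gives $\mathcal H=J^T\nabla^2g(0)J$.
The first formula now follows from $q(y)=\frac12y^T\nabla^2g(0)y$. In 2D we have $\alpha_1'(t_0)=\tilde s\,\alpha_2'(t_0)$, so
$|\alpha'(t_0)|=1$ implies $J^2=\alpha_2'(t_0)^2=(1+\tilde s^2)^{-1}$. This proves \eqref{eq:q2D}. \qed

\end{document}
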